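# Subtrajectory covering in Õ(nkℓ) time, with smaller radius and fewer centres

Claude

*Autonomous unpublished manuscript*

## 1. Problem and results

Let $P:[0,n]\to\mathbb R^d$ be a polygonal curve with $n$ edges, and let $d_F$ be the continuous Fréchet distance. For a curve $R$, put
$$\mathrm{Cov}_\rho(R)=\bigcup\{[a,b] : d_F(P[a,b],R)\le\rho\}.$$
We say that $R$ *$\rho$-covers* the points of this set. A set of curves (*centres*) is a *$\rho$-cover* if together they $\rho$-cover $[0,n]$.

Given $\Delta>0$ and $2\le\ell\le n$, let $k$ be the least size of a $\Delta$-cover by curves with at most $\ell$ vertices. Cutting $P$ into pieces of at most $\ell-1$ edges shows that $k\ell\le4n$.

Akitaya, Brüning, Chambers and Driemel [1] introduced the problem of approximating such a cover. The table lists the previous bounds known to me, for fixed $d$. Here $L$ is the length of $P$ and $m=\lceil L/\Delta\rceil\ge k$. A dagger marks expected times stated for constant $\ell$.

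| Source | Centres | Radius$/\Delta$ | Time |
|---|---|---|---|
| Akitaya et al. [1] | $O(k\ell^2\log(k\ell))$ | $18+\varepsilon$ | $\tilde O(km^2+mn)$ † |
| Brüning, Conradi, Driemel [2] | $O(k\ell\log k)$ | $11$ | $\tilde O(kn^3)$ † |
| Second algorithm of [2] | $O(k\ell\log k)$ | $O(1)$ | $\tilde O(nk^3\log^4m)$ † |
| Conradi, Driemel [3] | $O(k\log n)$ | $11$ | $\tilde O(kn^4\ell+n^4\ell^2)$ |
| van der Hoog, van der Horst, Ophelders [4] | $O(k\log n)$ | $4$ | $O(kn^3\log^4n)$ |
| Conradi, Driemel [5] | $O(k\log n)$ | $4$ | $O((n^2\ell+\sqrt k\,n^{5/2})\log^2n)$ |

We work in the real RAM with square roots. The algorithms are not given $k$.

**Theorem 1.** Fix $d$ and $\varepsilon\in(0,1]$. Each of the following covers, by curves with at most $\ell$ vertices, can be computed.

* **(a)** A $(3+\varepsilon)\Delta$-cover of size $O(k\log n)$, deterministically in time $O(nk\ell\log^5n)$.
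* **(b)** A $(9+\varepsilon)\Delta$-cover of size $O(k\log(k\ell))$, in expected time $O(nk\ell\log^4n)$.
* **(c)** A $(1+\varepsilon)\Delta$-cover by $O(k\ell\log(k\ell))$ segments, in expected time $O(nk\ell\log^4n)$.

These times are always $\tilde O(n^2)$, are near-linear when $k\ell$ is polylogarithmic, and do not depend on $L$.

Part (a) improves both the radius and the running time of [5], with the same order of size. Since $k\ell\le4n$, the speed-up is $\tilde\Omega(n/k+\sqrt{nk})\ge\tilde\Omega(n^{2/3})$ for all $k$ and $\ell$.

Part (b) gives a size ratio that is independent of $n$ and only logarithmic in $\ell$. The previous ratios independent of $n$ were at least linear in $\ell$.

Part (c) improves the main theorem of [1] directly. For constant $\ell$, it gives $O(k\log 2k)$ centres with radius $(1+\varepsilon)\Delta$ in $\tilde O(nk)$ time.

Hidden constants may depend on $\varepsilon$ and $d$, through the size of $\varepsilon$-grids in $\mathbb R^d$. The size constants in (a) and (b) are absolute. The space used is $\tilde O(nk\ell)$, which is incomparable with the $O(n+m)$ of [1].

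The next theorem shows that a polynomial loss in $\ell$ is unavoidable in (c), and that the radius in (a) cannot drop below $2\Delta$.

**Theorem 2.** Let $\gamma>0$ and $d=2$. Unless P = NP, no polynomial-time algorithm always returns a cover of radius less than $2\Delta$ by $O(\ell^{1/3-\gamma}k)$ curves with at most $\ell$ vertices. This holds even when $n\le\ell^2$.

**Method and credit.** We never build a global candidate set. When we find a poorly covered point, we generate candidates near it, a few of which cover its whole optimal cluster. This is in the spirit of Gonzalez's $k$-centre algorithm [6]. We combine it with the reweighting method of Clarkson and Brönnimann–Goodrich [7], organised in phases as by Agarwal and Pan [8]. The result is a fractional cover, which we round in three ways.

Taking centres from a simplification, cutting them at vertices and discretising at extremal points of the free space are ideas from [2, 4]. One-dimensional families of candidates appear in [5].

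## 2. Preliminaries

Curves have their vertices at integer parameters, and segments may be degenerate. For curves, "within $\rho$" refers to $d_F$.

The $\rho$-*free space* of $P$ and $R$ is $\{(x,y):\|P(x)-R(y)\|\le\rho\}$. Its part in each closed unit cell is convex. Two subcurves are within $\rho$ exactly when a path in the free space, monotone in both coordinates, joins the corresponding points. Such a path is a $\rho$-*matching*. One can find a polygonal matching, if any exists, in time linear in the number of cells [9]. "Reachable" always refers to monotone free paths.

We use three standard facts throughout.

* If $d_F(R,R')\le\delta$, then $\mathrm{Cov}_\rho(R)\subseteq \mathrm{Cov}_{\rho+\delta}(R')$.
* Matchings can be restricted and concatenated. In particular, cutting a centre into pieces loses no coverage.
* The Fréchet distance of two segments is the larger of the two distances between corresponding endpoints.

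Fix a set $\mathcal N$ of $O(1)$ vectors such that every vector of norm at most $\Delta$ is within $\varepsilon\Delta/2$ of one of them.

### 2.1 A simplification

The following variant of the simplification in [4] uses the search procedure of [10].

**Lemma 3.** Let $\sigma=(1+\varepsilon)\Delta$. In $O(n\log n)$ time one can compute a curve $S$ and a $\sigma$-matching $\pi$ between $P$ and $S$ with the following property. Suppose that $(a,y_a)\le(b,y_b)$ lie on $\pi$, and that $P[a,b]$ is within $\Delta$ of a curve with at most $\lambda$ vertices, where $\lambda\ge2$. Then $S[y_a,y_b]$ is contained in at most $2\lambda$ consecutive edges of $S$.

*Proof.* Say that a pair of integers $i\le j$ *passes* if $P[i,j]$ is within $\sigma$ of a segment from a point of $P(i)+\mathcal N$ to a point of $P(j)+\mathcal N$. This can be tested in $O(j-i+1)$ time. The pair passes whenever $P[i,j]$ is within $\Delta$ of some segment, and in particular when $i=j$.

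Start with $i=0$. By doubling and then binary search, find $j\ge i$ such that $(i,j)$ passes and either $j=n$ or $(i,j+1)$ fails. The binary search maintains one passing and one failing index, so it needs no monotonicity. The cost is $O((j-i+1)\log n)$. Record the segment for $(i,j)$, and if $j<n$ continue with $i=j+1$.

Join consecutive recorded segments by edges to obtain $S$. Each joining edge is within $\sigma$ of the corresponding edge $P[j,j+1]$. Concatenating the matchings gives $\pi$.

Call the intervals $[i,j+1]$, and the final interval $[i,n]$, *blocks*. Each block is matched to at most two edges of $S$. No block except the last is within $\Delta$ of a segment. So an interval on which $P$ is within $\Delta$ of a segment contains at most one starting point of a block. The interval $[a,b]$ is a union of at most $\lambda-1$ such intervals, and therefore meets at most $\lambda$ blocks. ∎

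### 2.2 Coverage of prefixes

A *column* is an interval $[i,i+1]$ with $i\in\{0,\dots,n-1\}$. A *run* of a column is a closed interval $Y\subseteq[0,1]$ together with a map $J$ from $Y$ to closed subintervals of the column. We require that $J$ can be evaluated in constant time and is either increasing or decreasing under inclusion.

**Lemma 4.** Fix $\rho$.

1. For a segment $R$, one can compute in $O(n\log n)$ time at most six runs per column, such that for every $r\in[0,1]$ the part of $\mathrm{Cov}_\rho(R[0,r])$ in a column is the union of $J(r)$ over that column's runs with $r\in Y$.
2. For a curve $R$ with $\lambda$ edges, all the sets $\mathrm{Cov}_\rho(R[0,j])$, $j=1,\dots,\lambda$, can be computed in $O(n\lambda\log n)$ time. Each meets every column in at most two closed intervals.

By reversing both curves, the same holds for suffixes.

*Proof.* Consider one row of the free space, translated to $[0,n]\times[0,1]$. Let $D_i$ be the free part of the cell over $[i,i+1]$, and let $[\mathrm{lo}_v,\mathrm{hi}_v]$ be the free part of the line $x=v$.

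Let $\mathrm{far}(e)$ be the largest $i\in\{e,\dots,n-1\}$ such that these intervals are nonempty for $e<v\le i$, and $\mathrm{lo}_v\le\mathrm{hi}_{v'}$ for all $e<v\le v'\le i$. Put $\mathrm{lo}(e,i)=\max_{e<v\le i}\mathrm{lo}_v$. By convexity and induction on $i$, the part of cell $i\ge e$ reachable from a free point $(x_0,0)$ of cell $e$ is
$$
\begin{cases}
D_e\cap\{x\ge x_0\}&\text{if } i=e,\\
D_i\cap\{y\ge \mathrm{lo}(e,i)\}&\text{if } e<i\le \mathrm{far}(e),\\
\emptyset&\text{if } i>\mathrm{far}(e).
\end{cases}\tag{1}
$$
The function $\mathrm{far}$ is nondecreasing. It can be computed in $O(n\log n)$ time with two pointers and range-maximum queries.

*Part 1.* Call $e$ an *entry* if the bottom side of cell $e$ has a free point, and let $(a_e,0)$ be the leftmost such point. A point $t\in[i,i+1]$ is covered by $R[0,r]$ exactly when, for some entry $e\le i$ with $a_e\le t$, a point $(b,r)$ with $b\ge t$ is reachable from $(a_e,0)$.

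By (1), the last entry $e<i$ reaches everything in cells $i,i+1,\dots$ that any earlier entry reaches. So only this entry and $e=i$ matter. Each of them gives at most three runs, as follows. Put $s=\max(i,a_e)$.

* Let $Z$ be the part of cell $i$ reachable from $(a_e,0)$. It is compact and convex, so $b(r)=\max\{b:(b,r)\in Z\}$ is concave on a closed interval. Splitting that interval at a maximiser gives two runs with $J(r)=[s,b(r)]$.
* If $\mathrm{far}(e)>i$, the heights reached in later cells form the interval from $\mathrm{lo}(e,i+1)$ to the greatest height in $D_{i+1}\cup\dots\cup D_{\mathrm{far}(e)}$. This gives a run with the constant value $J(r)=[s,i+1]$.

With range-maximum queries, this takes $O(\log n)$ time per column.

*Part 2.* Label each point reachable from the line $y=0$ with the least $a$ such that it is reachable from $(a,0)$. Along a horizontal line the labels are nondecreasing. Otherwise two paths would cross, and switching between them would lower a label. Within one horizontal cell side the labels are also nonincreasing, because a path can move right along the free interval. So the labelled points of a side form a suffix of its free interval and share one label.

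On $y=0$ the labels are the left ends of the free components. Process the rows upwards, now calling $e$ an entry if its bottom side has labelled points. By (1), the top side of cell $i$ is labelled as follows.

* If some entry $e<i$ has $\mathrm{far}(e)\ge i$, the whole free interval gets the label of the first such entry.
* Otherwise, if $i$ is an entry with leftmost labelled abscissa $x_0$, the free points with $x\ge x_0$ get its label.
* Otherwise no point is labelled.

This takes $O(n\log n)$ time per row. The set $\mathrm{Cov}_\rho(R[0,j])$ is the union, over the labelled sides on $y=j$, of the intervals from the label to the right end of the free interval.

By minimality, a label lying in $[i,i+1]$ equals the leftmost free abscissa on $y=0$ in that column. So after clipping to a column, these intervals have at most two distinct left ends. ∎

## 3. Generating candidates from one point

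A *family* is one of the following: a single curve, the set of all prefixes of a segment, or the set of all suffixes of a segment. By Lemma 4, its coverage is described by at most six runs per column. For a single curve we use runs with $Y=\{0\}$.

The *candidates* of a family are the members whose parameter is an endpoint of the interval $Y$ of some run. There are at most $12n$ of them.

The coverage of any member is contained in that of at most two candidates. Indeed, every run containing a parameter $r$ also contains the nearest candidate parameters $r^-\le r\le r^+$, and $J(r)\subseteq J(r^-)\cup J(r^+)$.

**Definition.** A *$(K,f,\rho)$-generator* takes $t\in[0,n]$ and returns, in $O(fn\log n)$ time, a set $G(t)$ of at most $f$ families, with their runs for radius $\rho$. We require that $[0,n]$ is a union of at most $K$ sets $U$, called *clusters*, such that

> for every $t\in U$, at most four members of the families in $G(t)$ together $\rho$-cover all of $U$.

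Hence at most eight candidates of $G(t)$ cover $U$. The clusters are used only in the analysis.

**Lemma 5.** There is a $(k,O(\ell),(3+\varepsilon)\Delta)$-generator whose curves have at most $2\ell$ edges.

*Proof.* Given $t$, find $(t,y)\in\pi$. Let $S^+$ be the subcurve of $S$ that starts at $y$ and consists of the next $2\ell$ edges, the first possibly partial, or of all that remain.

Put into $G(t)$ every prefix of $S^+$ that ends at a vertex, as a single curve. Add the prefix family of every edge of $S^+$. Every prefix of $S^+$ is then a concatenation of at most two members. Do the same with suffixes for the $2\ell$ edges before $y$. Lemma 4 gives the time bound.

The clusters are the sets $U=\mathrm{Cov}_\Delta(Q)$, for $Q$ in an optimal cover. If $t\in U$, then $t\in[a,b]$ for some interval with $d_F(P[a,b],Q)\le\Delta$. Choose $(a,y_a)\le(t,y)\le(b,y_b)$ on $\pi$. The curve $S[y_a,y_b]$ is within $\sigma+\Delta$ of $Q$, so it covers $U$ with radius $\sigma+2\Delta=(3+\varepsilon)\Delta$. By Lemma 3, it is a concatenation of at most four members. ∎

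For radius $(1+\varepsilon)\Delta$ we use the fact that a rough direction for a segment is an accurate direction for its short pieces. The *vector* of a segment is its end minus its start.

**Lemma 6.** Let a segment have vector $v$, and let $u$ be a unit vector with $\|\theta v-su\|\le E$ for some $\theta\ge1/4$ and $s\ge0$. Cut the segment into $\nu$ equal pieces. Let $z$ lie on the piece $\overline{pq}$, and let $\|g-z\|\le\eta$. Put $\alpha=\|z-p\|$ and $\beta=\|q-z\|$. Then $p,z,q$ are within $\eta+8E/\nu$ of $g-\alpha u,\ g,\ g+\beta u$, respectively.

*Proof.* We have $\bigl|\theta\|v\|-s\bigr|\le E$, so $\bigl\|v-\|v\|u\bigr\|\le2E/\theta\le8E$. Write $q-z=cv$ with $0\le c\le1/\nu$. Then $\beta=c\|v\|$, so $\|q-z-\beta u\|\le8E/\nu$. The argument for $p$ is the same. ∎

**Lemma 7.** There is an $(O(k\ell),O(1),(1+\varepsilon)\Delta)$-generator whose curves are segments.

*Proof.* Let $\Lambda=L+2\Delta$. Given $t$, find $(t,y)\in\pi$. Consider every $g\in P(t)+\mathcal N$ and the unit direction $u$ of every edge of $S$ that meets the parameter range $[y-4,y+4]$. A degenerate edge gets an arbitrary direction. For each pair $(g,u)$, put into $G(t)$ the prefix family of the segment from $g$ to $g+\Lambda u$, and the suffix family of the segment from $g-\Lambda u$ to $g$.

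The edges of the optimal centres form a $\Delta$-cover by at most $k\ell$ segments. Cut each such segment $Q$ into $\nu=\lceil96/\varepsilon\rceil$ equal pieces. For a piece $Q'$, let $U$ be the set of all $t$ that are matched to a point of $Q'$ by some $\Delta$-matching between *all of* $Q$ and a subcurve of $P$. These $O(k\ell)$ sets are the clusters. Their union is $[0,n]$, and $U\subseteq\mathrm{Cov}_\Delta(Q')$.

Let $t\in U$ be matched to $z\in Q'$ by a matching of $Q$ with $P[a,b]$. The vector $v$ of $Q$ has length at most $\Lambda$. Choose $(a,y_a)\le(t,y)\le(b,y_b)$ on $\pi$. Then $S[y_a,y_b]$ is within $3\Delta$ of $Q$, and by Lemma 3 it has at most four edges.

One of these edges, with vector $su$, is matched to a part of $Q$ with vector $\theta v$, where $\theta\ge1/4$. Thus $\|\theta v-su\|\le6\Delta$, and $u$ is among the directions used in $G(t)$. Choose $g\in P(t)+\mathcal N$ within $\varepsilon\Delta/2$ of $z$.

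By Lemma 6, $Q'$ is within $\varepsilon\Delta/2+48\Delta/\nu\le\varepsilon\Delta$ of the segment from $g-\alpha u$ to $g+\beta u$. This segment therefore covers $U$ with radius $(1+\varepsilon)\Delta$, and it is a concatenation of two members. ∎

## 4. A fractional cover

We maintain a pool of families whose candidates have positive integer weights. Duplicates count separately. Let $W$ be the total weight, and let $w(t)$ be the weight of the candidates that $\rho$-cover $t$.

**Proposition 8.** Suppose we have a $(K,f,\rho)$-generator with $K,f=O(n)$, where $K$ is unknown. In deterministic time $O(nKf\log^4n)$, one can compute a number $\kappa=O(K)$ and a weighted pool of $O(Kf\log n)$ families such that $W=n^{O(1)}$ and
$$w(t)\ge W/\kappa\qquad\text{for all }t\in[0,n].$$

*Proof.* **Boxes.** We first describe a small approximation of $w$ on one column. Order the candidates of a run as $c_1,c_2,\dots$ so that $J(c_1)\supseteq J(c_2)\supseteq\cdots$. Let $\omega_q$ be the total weight of the first $q$ of them. Put $q_{-1}=0$, and put $q_h=\min\{q:\omega_q\ge2^h\}$ for each $h\ge0$ for which this exists. Whenever $q_{h-1}<q_h$, form a *box* $B$ consisting of
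$$C_B=\{c_q:q_{h-1}<q\le q_h\}\quad\text{and}\quad J_B=J(c_{q_h}).$$
Every candidate in $C_B$ covers $J_B$. A candidate belongs to at most six boxes of the column.

For $t$ in the column, let $\tilde w(t)$ be the sum of the weights of the sets $C_B$, over the column's boxes with $t\in J_B$. Then
$$w(t)/2\le\tilde w(t)\le6w(t).\tag{2}$$
The upper bound is immediate. For the lower bound, take a run in which $q$ is the last index with $t\in J(c_q)$, and let $h=\lfloor\log_2\omega_q\rfloor$. Then $q_h\le q$, so this run contributes at least $\omega_{q_h}\ge 2^h>\omega_q/2$. Summing over the runs proves (2).

The *test points* of a column are its two ends, the ends of its intervals $J_B$, and the midpoints between consecutive such points. The minimum of $\tilde w$ is attained at a test point.

**Algorithm.** Assume for now that $K$ is known. Start with the candidates of $G(0)$, each of weight 1. A *phase* proceeds as follows.

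1. Let $W_0$ be the current total weight, and set $\tau=W_0/(32K)$.
2. Process the columns in order. While the current column has a point $t$ with $\tilde w(t)<\tau$, perform an *update*: double the weight of every candidate covering $t$, and then add the candidates of $G(t)$ with weight 1. Recompute the column's boxes after each update.
3. If now $W\le2W_0$, stop. Otherwise start a new phase.

When a column is finished, (2) gives $w(t)\ge\tau/6$ on it. Weights never decrease. So on termination, $w(t)\ge W/(384K)$ everywhere.

**Number of updates.** Put $M=12fn$. At an update, $w(t)<2\tau\le W/(16K)$. So the new total weight is at most $(1+\frac1{16K})W+M$. After $T$ updates,
$$W\le M\sum_{j=0}^{T}\Bigl(1+\frac1{16K}\Bigr)^j\le17KM\,e^{T/(16K)}\le17KM\,2^{T/(11K)}.\tag{3}$$

Some cluster $U$ contains the point $t$ in at least $T/K$ of the updates. After the first of these, the pool contains a set of at most eight candidates that together cover $U$. Each later one doubles the weight of at least one of these candidates. Hence $W\ge2^{(T/K-1)/8}$. Together with (3), this gives
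$$T\le30K\log_2(19KM)=O(K\log n).\tag{4}$$
By (3), $W=n^{O(1)}$. Every phase except the last at least doubles $W$, so there are $O(\log n)$ phases.

**Running time.** Store the candidates of each family in parameter order in a segment tree. The tree supports range doubling, range sums and prefix-sum search in $O(\log n)$ time.

There are $O(Kf\log n)$ families, and each run gives $O(\log n)$ boxes. So a column has $O(Kf\log^2n)$ boxes. Building them, sorting their endpoints and minimising $\tilde w$ takes $O(Kf\log^3n)$ time. This is done once per column per phase and once per update, which is $O(n\log n)$ times in all.

In an update, the candidates of a family that cover $t$ form at most six ranges. We find these by binary search in the runs, merge them, and double their weights. This costs $O(\log n)$ per family. All calls to the generator together cost $O(nKf\log^2n)$. The total is $O(nKf\log^4n)$.

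**Unknown $K$.** Try the guesses $\hat K=1,2,4,\dots$, and abandon a guess when its number of updates exceeds the bound (4) for $\hat K$. Inequality (3), the time bound and the guarantee on termination hold for every guess. A guess $\hat K\ge K$ is never abandoned. So we finish with some $\hat K<2K$ and return $\kappa=384\hat K$. The times form a geometric sum. ∎

## 5. Rounding

### 5.1 Deterministic rounding

**Lemma 9.** From the pool of Proposition 8, one can select a $\rho$-cover of size $O(K\log n)$ in deterministic time $O(nKf\log^5n)$.

*Proof.* Build the boxes of all columns for the final weights. There are at most $N=O(nKf\log^2n)$ boxes and $O(N)$ test points. Test points of different columns are regarded as distinct. Initially all test points are *live*.

Selecting a candidate $c$ *kills*, for each box $B$ with $c\in C_B$, the test points of that box's column that lie in $J_B$. An interval $J_B$ containing the midpoint of a gap between consecutive endpoints contains the whole gap. So once all test points are dead, the selected candidates form a $\rho$-cover.

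Let $u$ be the number of live points, and let $u_B$ be the number of live points of $B$'s column in $J_B$. Define $\mathrm{score}(c)=\sum_{B:\,c\in C_B}u_B$. By (2),
$$\sum_c \mathrm{weight}(c)\,\mathrm{score}(c)=\sum_{t\text{ live}}\tilde w(t)\ge\frac{uW}{2\kappa}.$$
So the maximum score is at least $u/(2\kappa)$. A score counts each point at most six times. Selecting a candidate with at least half the maximum score therefore kills at least $u/(24\kappa)$ points. Thus $O(\kappa\log N)=O(K\log n)$ such selections suffice.

It remains to maintain the scores within a factor of 2. Build a balanced tree on the sorted test points of each column, and attach each box to the $O(\log n)$ canonical nodes of $J_B$. Each node keeps its number of live points, and also that number rounded down to a power of two, or zero. The rounded number changes $O(\log n)$ times.

When it changes, add the change to the approximate score of every candidate in $C_B$, for each attached box $B$. Each $C_B$ is a range of candidates. So this costs $O(\log n)$ per box in a segment tree with range addition and global maximum. The total is $O(N\log^3n)$.

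To perform a selection, scan the $O(n\log n)$ boxes of the selected candidate's family and delete the killed points. This costs $O(\log n)$ per box and per deleted point, which is within the bound. ∎

### 5.2 Removing the dependence on $n$

Call a finitely supported probability distribution $\mu$ on curves a *$(\kappa,\rho)$-fractional cover* if every $t\in[0,n]$ is $\rho$-covered with probability at least $1/\kappa$. Normalising the weights in Proposition 8 gives one.

The exact set system can have VC-dimension $\Omega(\log n)$, even for segments [1]. We avoid this by placing simpler sets between the sets for two different radii.

We use two standard facts [11]. A projection of a semialgebraic set of constant complexity is semialgebraic of constant complexity. Also, $N$ polynomials of bounded degree in a constant number $c$ of variables realise $O(N^c)$ sign patterns. In particular, semialgebraic sets of constant complexity have bounded VC-dimension.

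**Lemma 10.** Let $\mu$ be a $(\kappa,\rho)$-fractional cover by curves with at most $\lambda$ edges. Then $O(\kappa\log(2\kappa\lambda))$ independent samples from $\mu$ form a $3\rho$-cover with probability at least $1/2$.

*Proof.* For curves $R_1,\dots,R_{2s}$ with at most $\lambda$ edges, write $N_\rho(t)=\{i:t\in\mathrm{Cov}_\rho(R_i)\}$.

*Claim.* There is a collection $\mathcal H$ of $O((s\lambda)^4)$ sets such that, for every $t$, some $H\in\mathcal H$ satisfies $N_\rho(t)\subseteq H\subseteq N_{3\rho}(t)$.

Write $R^{\le z}$ and $R^{\ge z}$ for the parts of $R$ before and after the parameter $z$. Let $H(p,x,q,x')$ be the set of indices $i$ for which some $z$ satisfies both of the following:

* $R_i^{\le z}$ is within $2\rho$ of a suffix of $R_p^{\le x}$;
* $R_i^{\ge z}$ is within $2\rho$ of a prefix of $R_q^{\ge x'}$.

Let $\mathcal H$ consist of all these sets and $\emptyset$.

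Fix $t$ with $N_\rho(t)\neq\emptyset$. For each $i\in N_\rho(t)$, choose $a_i\le t\le b_i$ and $z_i$ such that $R_i^{\le z_i}$ is within $\rho$ of $P[a_i,t]$ and $R_i^{\ge z_i}$ is within $\rho$ of $P[t,b_i]$. Let $p$ minimise $a_i$, let $q$ maximise $b_i$, and take $H=H(p,z_p,q,z_q)$.

If $i\in N_\rho(t)$, then $P[a_i,t]$ is a suffix of $P[a_p,t]$, so it is within $\rho$ of a suffix of $R_p^{\le z_p}$. The analogous statement holds on the right. The triangle inequality gives $i\in H$.

Conversely, every suffix of $R_p^{\le z_p}$ is within $\rho$ of a subcurve of $P$ ending at $t$. Every prefix of $R_q^{\ge z_q}$ is within $\rho$ of a subcurve starting at $t$. So $i\in H$ implies $i\in N_{3\rho}(t)$.

To count the sets, fix $p$, $q$ and the edges containing $x$ and $x'$. There are $O((s\lambda)^2)$ choices. The first condition says that $(x,z)$ is reachable from the bottom of the $2\rho$-free space of $R_p$ and $R_i$. In one cell, the reachable set is the free set, given by one quadratic inequality, intersected with a union of at most two axis-parallel half-planes. The second condition is symmetric.

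So for each $i$ and each edge of $R_i$, the pairs $(x,x')$ that admit a suitable $z$ on that edge form a planar semialgebraic set of constant complexity. These $O(s\lambda)$ sets have $O((s\lambda)^2)$ membership patterns, and the pattern determines $H$. This proves the claim.

We finish by double sampling, as in [12]. Let $s\ge8\kappa$ and draw two independent samples of size $s$. Suppose the first fails to $3\rho$-cover some point $t$. By Chebyshev's inequality, with conditional probability at least $1/2$, at least $s/(2\kappa)$ curves of the second sample $\rho$-cover this $t$. In that event some $H\in\mathcal H$ has size at least $s/(2\kappa)$ and lies entirely in the second sample.

We may generate the samples by drawing $s$ pairs of curves and then splitting each pair with a fair coin. Given the pairs, $\mathcal H$ is fixed, and a given $H$ lies in the second sample with probability at most $2^{-|H|}$. So the first sample fails with probability at most $O((s\lambda)^4)\,2^{-s/(2\kappa)}$. This is at most $1/2$ for a suitable $s=O(\kappa\log(2\kappa\lambda))$. ∎

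### 5.3 Rounding segments with almost no loss in radius

**Lemma 11.** Let $\mu$ be a $(\kappa,\rho)$-fractional cover by segments, and let $\nu=\lceil128/\varepsilon\rceil$. Let $\mu'$ be the distribution obtained by drawing a segment from $\mu$ and taking one of its $\nu$ equal pieces uniformly at random. Then $O(\kappa\log2\kappa)$ independent samples from $\mu'$ form a $(1+\varepsilon)\rho$-cover with probability at least $1/2$.

*Proof.* Put $\delta=\varepsilon\rho/2$ and fix $t$. Split each segment $R$ of the support that $\rho$-covers $t$ at a point $z_R$, into parts $R^-$ and $R^+$ that are within $\rho$ of subcurves $P[a_R,t]$ and $P[t,b_R]$.

All the points $z_R$ lie in the ball of radius $\rho$ about $P(t)$. Cover that ball by $O(1)$ balls of radius $\delta/2$. Classify each $R$ by a small ball containing $z_R$, and by which of $R^-$ and $R^+$ is longer. Some class $\mathcal C$ has mass $\Omega(1/\kappa)$. Let $g$ be the centre of its ball. By symmetry, assume that $R^+$ is at least as long as $R^-$ for all $R\in\mathcal C$.

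Let $R_0\in\mathcal C$ maximise $b_R$, and let $u$ be its unit direction, arbitrary if $R_0$ is degenerate. For every $R\in\mathcal C$, the part $R^+$ is within $2\rho$ of a prefix of $R_0^+$. So Lemma 6 applies to $R$ with $\theta\ge1/2$, $E=4\rho$ and $\eta=\delta/2$. It shows that, for the piece $\overline{p_Rq_R}$ containing $z_R$, the points $p_R,z_R,q_R$ are within $\delta/2+32\rho/\nu\le\delta$ of $g-\alpha_Ru,\ g,\ g+\beta_Ru$.

Let $A$ be the segment from $g-(\max_{\mathcal C}\alpha_R)u$ to $g$. Let $B$ be the segment from $g$ to $g+(\max_{\mathcal C}\beta_R)u$. Let $\Gamma_t$ be the set of all segments that start within distance $\delta$ of a point of $A$ and end within distance $\delta$ of a point of $B$. It contains a piece of every $R\in\mathcal C$, so $\mu'(\Gamma_t)=\Omega(1/\kappa)$.

We show that every segment in $\Gamma_t$ covers $t$. For the $R$ maximising $\beta_R$, the segment $B$ is within $\delta$ of a prefix of $R^+$. Hence every prefix of $B$ is within $\rho+\delta$ of a subcurve of $P$ starting at $t$. Likewise, every suffix of $A$ is within $\rho+\delta$ of a subcurve ending at $t$. A suffix of $A$ followed by a prefix of $B$ is a single segment, and each member of $\Gamma_t$ is within $\delta$ of such a segment. So each member covers $t$ with radius $\rho+2\delta=(1+\varepsilon)\rho$.

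The sets $\Gamma_t\subseteq\mathbb R^{2d}$ are semialgebraic of constant complexity, so they have bounded VC-dimension. For such a system, the $\varepsilon$-net theorem [12] states that $O(r\log2r)$ independent samples hit every set of mass at least $1/r$, with probability at least $1/2$. Apply it with $r=O(\kappa)$. ∎

## 6. Proof of Theorem 1

For (a) and (b), apply Proposition 8 to the generator of Lemma 5, with $K=k$ and $f=O(\ell)$. Lemma 9 gives a $(3+\varepsilon)\Delta$-cover of size $O(k\log n)$. Lemma 10 gives a $(9+3\varepsilon)\Delta$-cover of size $O(k\log(k\ell))$. Each selected curve has at most $2\ell\le4(\ell-1)$ edges, so we cut it into at most four curves with at most $\ell$ vertices.

For (c), apply Proposition 8 to the generator of Lemma 7, with $K=O(k\ell)$ and $f=O(1)$. Lemma 11 gives a $(1+\varepsilon)^2\Delta$-cover by $O(k\ell\log(k\ell))$ segments.

In (b) and (c), use $\varepsilon/3$ in place of $\varepsilon$. Check each sample with Lemma 4 and sorting, in $O(nk\ell\log^2n)$ time, and resample if it fails. At most two attempts are needed in expectation, and the output is always correct. In all cases $Kf=O(k\ell)$, which gives the stated times. ∎

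## 7. Proof of Theorem 2

For every $\gamma'>0$, it is NP-hard to approximate the chromatic number $\chi$ of an $N$-vertex graph within a factor $N^{1-\gamma'}$ [13]. Take a graph with $N$ vertices and $h\ge1$ edges, and orient its edges arbitrarily.

**Construction.** Put $D=(2N+1)h$. Divide $1,\dots,D$ into $2N+1$ groups of $h$ consecutive indices. In each group, assign the indices bijectively to the edges.

A *comb* with heights $H(1),\dots,H(D)$ runs along the $x$-axis from the origin to $(10D+10,0)$, and then returns straight to the origin. On the way out it makes, for each $j$, a vertical excursion from $(10j,0)$ to $(10j,H(j))$ and back. This excursion is *tooth* $j$. A comb has $\ell:=3D+3=O(N^3)$ vertices.

For a vertex $v$, let $P_v$ be the comb whose tooth $j$ has height 12 if $v$ is the head of the edge of $j$, height 8 if $v$ is its tail, and height 10 otherwise. Let $P$ be the concatenation of all the $P_v$, and set $\Delta=1$. Then $n\le\ell^2$.

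Given an independent set, take the comb with height 11 where the set contains the head of the edge, and height 9 elsewhere. It is within 1 of $P_v$ for every $v$ in the set. Hence $k\le\chi$.

**From a cover to a colouring.** Let $\mathcal C$ be a $\rho$-cover with $\rho<2$, by curves with at most $\ell$ vertices. We show that $\chi\le6|\mathcal C|$. We may assume $|\mathcal C|\le N$.

Associate with a group $j_1,\dots,j_2$ the open slab $\Sigma=\{10j_1-5<x<10j_2+5\}$. These $2N+1$ slabs are disjoint, so one of them contains no endpoint of any centre. Fix that slab and its group.

For each vertex $v$, choose a centre $C$ and a $\rho$-matching of $C$ with a subcurve of $P$ containing the tip of tooth $j_1$ of $P_v$. Let $I$ be the component of $C^{-1}(\Sigma)$ containing a parameter matched to this tip. Give $v$ the colour $(C,I)$.

*The colouring is proper.* The subcurve of $C$ over the closure $\bar I$ stays in $\bar\Sigma$ and has both ends on the boundary of $\Sigma$. The subcurve of $P$ matched to it therefore stays in $0<x<10D+10$. So it lies in the outbound part of $P_v$, along which $x$ is nondecreasing. It contains the tip of tooth $j_1$, and its ends are within distance 2 of the boundary of $\Sigma$. Hence it contains all teeth of the group.

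Suppose the head $v$ and the tail $v'$ of an edge had the same colour $(C,I)$. Let $j$ be the index of that edge in the group. Then some point of $C(\bar I)$ is within $\rho$ of $(10j,12)$, and also within $\rho$ of a point of $P_{v'}$. But $(10j,12)$ has distance $4>2\rho$ from $P_{v'}$, a contradiction.

*Each centre gives at most six colours.* Suppose $C$ gives $c$ colours, and fix one $\rho$-matching of $C$ with a subcurve of $P$. On each of the $c$ components, $C$ has a point of height greater than 6 whose abscissa is within 2 of $10j_1$. That point must be matched into a copy of tooth $j_1$. Distinct components use distinct copies, because the part of $C$ matched to one copy is connected and lies in $\Sigma$.

So the matched subcurve contains at least $c-2$ whole combs. Each whole tooth forces a separate vertex of $C$, since the height of $C$ must go from below 2 to above 6 and back below 2. Thus $(c-2)D\le3D+3$. Since $D\ge3$, we get $c\le6$.

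An algorithm as in the theorem would therefore give $\chi\le6|\mathcal C|=O(N^{1-3\gamma})\,\chi$, which implies P = NP. ∎

For unbounded $\ell$, Theorems 1(a) and 2 place the best radius factor achievable in polynomial time with $O(k\log n)$ centres between $2$ and $3+\varepsilon$, unless P = NP. Its exact value remains open.
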